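\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\Var}{\mathcal{V}\mathrm{ar}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
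\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{summarytheorem}[theorem]{Summary Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}{Question}

\begin{document}

\title{$K_1(\Var)$ reaches the first motivic stem up to a Schur multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motivic Euler characteristic maps the higher $K$-groups of varieties to the stable homotopy groups of the motivic sphere. We determine its image in degree one over every field $k$ of characteristic $0$, solving a problem of Ng. Its cokernel is the $12$-torsion of $H^2(k,\Q/\Z)$, the Schur multiplier of the absolute Galois group, and every class in its image comes from an automorphism of an \'etale algebra. Among finitely generated fields, the map is therefore onto precisely for number fields. We also compute its quadratic component by $2$-adic Hilbert symbols. Finally, we show that the motivic sphere splits off the $K$-theory of varieties by this map, over all finite extensions of $k$, if and only if $k$ is algebraically closed or real closed.
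\end{abstract}

\maketitle

The Euler characteristic of a variety can be refined in two directions. Motivic homotopy theory replaces the integer by a quadratic form, which remembers some of the arithmetic of the base field. Scissors congruence $K$-theory replaces the Grothendieck ring by a spectrum, which remembers how varieties are cut up and put back together. Combining the two, one can take the Euler characteristic of an \emph{automorphism}, or of any higher $K$-theory class. The result is an element of a motivic stable stem.

This paper asks which elements arise in this way. In degree $0$ all of them do. We show that in positive degrees the answer is governed by the homology of the absolute Galois group, and in degree $1$ we find it exactly.

\subsection*{Background Overview}
Throughout, $k$ is a field of characteristic $0$ with absolute Galois group $G$. Let $K\Var_k$ be Zakharevich's $K$-theory spectrum of varieties \cite{Zak}, and let $\one_k$ be the motivic sphere spectrum. Answering a question from \cite{ABOWZ}, and building on R\"ondigs \cite{RoA}, Nanavaty \cite{Nan} lifted the motivic Euler characteristic to a map of spectra $\chi\colon K\Var_k\to \End(\one_k)$. On homotopy groups this gives
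$$\chi_n\colon K_n(\Var_k)\longrightarrow \pi_{n,0}(\one_k).$$
Here is what is known about the two sides.

\begin{summarytheorem}\label{sum}\hfill
\begin{enumerate}[label=(\roman*)]
\item $\pi_{0,0}(\one_k)$ is the Grothendieck--Witt ring $\GW(k)$, and $\chi_0$ is onto.
\item There is an exact sequence $0\to K_2^M(k)/24\to\pi_{1,0}(\one_k)\to \Z/2\oplus k^\times/2\to 0$.
\item $K_1(\Var_k)$ is generated by stratified birational equivalences.
\item If $k$ is algebraically closed or real closed, then genuine $G$-spectra embed fully faithfully in motivic spectra, by a symmetric monoidal functor taking finite $G$-sets to finite \'etale schemes.
\end{enumerate}
\end{summarytheorem}
\begin{proof}
For (i), see Morel \cite{Mor} and R\"ondigs \cite{RoA}. Item (ii) is due to R\"ondigs--Spitzweck--{\O}stv{\ae}r \cite{RSO}, and (iii) to Ng \cite{Ng}. The two cases of (iv) are due to Levine \cite{Lev} and Heller--Ormsby \cite{HO}.
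\end{proof}

Items (ii) and (iii) describe the target and the source of $\chi_1$, but not the map. Ng accordingly raised the following question, singling out the Milnor $K$-theory term as the unclear part.

\begin{question}[{\cite[\S 5.2]{Ng}}]\label{qn:1}
What information does $\chi_1$ encode, and how does $K_1(\Var_k)$ interact with $K_2^M(k)/24$?
\end{question}

Items (i) and (iv) suggest a broader one.

\begin{question}\label{qn:2}
Is every motivic stable homotopy class of weight zero an Euler characteristic?
\end{question}

\subsection*{Discussion of Main Results}
Let $G$ act trivially on $\Q/\Z$. The group $H^2(k,\Q/\Z)$ is the Schur multiplier of $G$; it houses the obstructions to lifting projective Galois representations.

\begin{maintheorem}[Theorem~\ref{thm:exact}]\label{thm:A}
There is an exact sequence
$$K_1(\Var_k)\xrightarrow{\ \chi_1\ }\pi_{1,0}(\one_k)\longrightarrow H^2(k,\Q/\Z)[12]\longrightarrow 0 .$$
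Every class in the image of $\chi_1$ is the Euler characteristic of an automorphism of a finite \'etale $k$-scheme.
\end{maintheorem}

In particular, an element of $K_2^M(k)/24$ comes from varieties if and only if its Galois symbol modulo $12$ is the Bockstein of a character of $G$. By a theorem of Tate, this always holds over a number field or a local field. It fails over every other finitely generated field, starting with $\Q(t)$. If $k$ contains all roots of unity, the cokernel of $\chi_1$ is the $12$-torsion of the Brauer group. See Corollary~\ref{cor:fields}.

Next, we identify what the quotient $\Z/2\oplus k^\times/2$ measures. Write $(e_0,e_1)$ for the two components, normalised as in Lemma~\ref{lem:e}. We view $e_0$ as a sign and $e_1$ as a quadratic character of $G$.

\begin{maintheorem}[Theorem~\ref{thm:hilbert}]\label{thm:B}
Let $f$ be an automorphism of a smooth projective $k$-variety $X$. Let $V$ run over the composition factors of $H^*_{\text{\'et}}(X_{\bar k},\Q_2)$ under the joint action of $f$ and $G$, and let $L_V$ be the field $\Q_2[f|_V]$. Then
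$$e_0(\chi_1[X,f])=\prod_V \det(f|_V),\qquad\quad e_1(\chi_1[X,f])(\sigma)=\prod_V\big(f|_V,\ {\det}_{L_V}(\sigma|_V)\big)_{L_V},$$
where $(-,-)_L$ is the quadratic Hilbert symbol of $L$.
\end{maintheorem}

Campbell--Wolfson--Zakharevich \cite{CWZ} introduced $2$-adic Hilbert symbols of this kind to detect classes in $K_1(\Var)$ over finite fields. Theorem~\ref{thm:B} shows that, in characteristic $0$, their construction computes a component of the motivic Euler characteristic.

Our last main result answers Question~\ref{qn:2}. Once finite extensions are allowed, the fields of Summary Theorem~\ref{sum}(iv) are the only ones with a positive answer.

\begin{maintheorem}[Theorem~\ref{thm:split}]\label{thm:C}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $k$ is algebraically closed or real closed.
\item Over every finite extension of $k$, the map of spectra $\chi$ has a section.
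\item Over every finite extension of $k$, the map $\chi_n$ is onto for all $n$.
\end{enumerate}
\end{maintheorem}

Over a number field no extension is needed: $\chi_0$ and $\chi_1$ are onto, while $\chi_{2p-4}$ is not onto for any odd prime $p$ (Corollary~\ref{cor:number}).

\subsubsection*{On the Obstruction}
After \'etale realisation, a class in $\pi_{n,0}(\one_k)$ can be integrated over an $r$-dimensional cycle of $G$, giving an element of the classical stem $\pi^s_{n+r}$. If the class is an Euler characteristic, the integral can be taken one step earlier, in $K$-theory. The automorphism commutes with the Galois group, so over $\Q_p$ the integral is a sum of transfers of \emph{products}. In the $K$-theory of a $p$-adic field such products are $p$-divisible, and so cannot account for the Hopf map $\nu$. This argument uses nothing about varieties beyond the fact that they define dualisable motivic spectra. The number $12$ appears in place of $24$ because $12\nu=\eta^3$.

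\subsubsection*{On Realising Classes}
Conversely, the mapping torus of a generator of a cyclic Galois extension is a circle bundle over $BG$. Its Euler characteristic is therefore given by the circle transfer, which restricts to $\nu$ on the $2$-cell of $\C P^\infty$. This produces exactly the classes that the obstruction allows.

\subsubsection*{What Remains Open}
We do not determine the image of $\chi_n$ for $n\geq 2$, nor the kernel of $\chi_1$. See Section~\ref{sec:problems}.

\tableofcontents

\section{Preliminaries}

\begin{convention}
We write $\eta\in\pi_1^s$ and $\nu\in\pi_3^s$ for the topological Hopf maps, and $\nu_\mot\in\pi_{3,2}(\one_k)$ for the second motivic Hopf map. A unit $a\in k^\times$ defines a map $[a]\colon\one_k\to\Gm$ and a Kummer class $\kappa_a$. An automorphism $f$ of an object $X$ defines a class $[X,f]$ in $K_1$. Cohomology of profinite groups is continuous.
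\end{convention}

\subsection{Traces}
Let $\calC$ be a small stable symmetric monoidal $\infty$-category in which every object is dualisable. The categorical trace is a map of spectra
$$\tr\colon K(\calC)\longrightarrow \End(\one_\calC),$$
which we use in the functorial form of \cite[Remark 6.6]{HSS}; see also \cite{Ram}. It is natural for exact symmetric monoidal functors. On the groupoid of objects of $\calC$, it is the map $\dim$ taking an object to the trace of its identity.

The Euler characteristic is the composite
$$\chi\colon K\Var_k\longrightarrow K(\SH(k)^\omega)\xrightarrow{\ \tr\ }\End(\one_k),$$
where $\SH(k)^\omega$ is the category of compact (equivalently, dualisable) motivic spectra. The first map is constructed in \cite{Nan}. All we use about it is that, on the groupoid of smooth projective varieties, it is given by $X\mapsto\Sigma^\infty X_+$.

\begin{definition}
Let $K\Et_k$ be the group completion of the groupoid of finite \'etale $k$-schemes. A class in $\pi_{n,0}(\one_k)$ is \emph{Artin} if it lies in the image of $\pi_nK\Et_k\to K_n(\Var_k)\to\pi_{n,0}(\one_k)$.
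\end{definition}

Artin classes form a module over $\pi_*^s$. By the group completion theorem, every Artin class of degree $1$ has the form $\chi_1[P,f]$ with $P$ finite \'etale. The next lemma is well known.

\begin{lemma}\label{lem:degree0}
Put $P_a:=\Spec\, k[t]/(t^2-a)$. The group $\GW(k)$ is generated by $1$ and the classes $\chi_0(P_a)$. In particular, every class in $\GW(k)$ is Artin.
\end{lemma}
\begin{proof}
The Euler characteristic of an \'etale algebra is its trace form \cite{Hoy}, so $\chi_0(P_a)=\langle 2\rangle+\langle 2a\rangle$. Hence $\langle 2a\rangle=1+\chi_0(P_a)-\chi_0(P_2)$.
\end{proof}

We need the following more precise form of Summary Theorem~\ref{sum}(ii).

\begin{theorem}[{\cite{RSO}, \cite[Theorem 2.5]{RoMoore}}]\label{thm:RSO}
The rule $\{a,b\}\mapsto\nu_\mot[a][b]$ defines an injection $K_2^M(k)/24\to\pi_{1,0}(\one_k)$, written $s\mapsto\nu_\mot s$. We have
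$$\pi_{1,0}(\one_k)=\eta\,\GW(k)+\nu_\mot K_2^M(k)\qquad\text{and}\qquad \eta\,(\langle a\rangle-1)(\langle b\rangle-1)=12\,\nu_\mot\{a,b\}.$$
\end{theorem}

\subsection{Finite Coefficient Rings}
To make Galois actions factor through finite groups, we replace the sphere by a ring with finite homotopy.

\begin{construction}\label{cons:R}
Fix a prime $p$. Put $d:=3$ if $p=2$ and $d:=2p-3$ otherwise. Put $m:=2(d+3)$, and
$$R=R_p:=\tau_{\leq d}(\Sph/p^m),\qquad A:=\pi_0R=\Z/p^m,\qquad Q_p:=\pi_dR/\eta\,\pi_{d-1}R .$$
By Burklund \cite{Bur}, $\Sph/p^m$ is an $\mathbb{E}_n$-algebra whenever $m\geq\frac32(n+1)$, and hence an $\mathbb{E}_{d+2}$-algebra. Spectra concentrated in degrees $[0,d]$ form a $(d+1)$-category, so $R$ is an $\mathbb{E}_\infty$-ring \cite[Corollary 5.1.1.7]{HA}. Its homotopy groups are read off from the classical stems.
\begin{itemize}
\item If $p$ is odd, the only nonzero group in positive degree is $\pi_dR=Q_p=\Z/p$.
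\item If $p=2$, then $\pi_1R=\Z/2\{\eta\}$. The group $\pi_2R$ is generated by $\eta^2\neq0$ and a class $\tilde\eta$ with boundary $\eta$. Finally $\pi_3R=\Z/8\{\nu\}\oplus\Z/2\{\eta\tilde\eta\}$. Since $\eta^3=12\nu$, we get $Q_2=\Z/4\{\nu\}$.
\end{itemize}
In all cases $Q_p$ is generated by the image of $\pi_d^s$. Moreover $Q_2\oplus Q_3=\Z/12\{\nu\}$.
\end{construction}

\subsection{Realisation \& Cap Products}
Let $\Lambda$ be $R$ or $\Z/p^j$. With $N$ running over the open normal subgroups of $G$, define
$$\Loc(G,\Lambda):=\colim_N\Fun(B(G/N),\Perf\,\Lambda),\qquad \Lambda^{hG}:=\colim_N \Lambda^{B(G/N)} .$$
Thus $\Lambda^{hG}$ is the endomorphism spectrum of the unit of $\Loc(G,\Lambda)$.

An \'etale hypersheaf of $\Lambda$-modules on $\Spec\,k$ whose stalk is perfect is locally constant, since perfect modules are compact. Mapping spaces between perfect $\Lambda$-modules are $\pi$-finite, so these hypersheaves form the category $\Loc(G,\Lambda)$. Now Bachmann's rigidity theorem \cite[Theorem 3.1]{Bac} identifies $p$-complete \'etale motivic spectra over $k$ with $p$-complete hypersheaves on the small \'etale site. Tensoring with $\Lambda$ therefore gives an exact symmetric monoidal functor
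$$\rho_\Lambda\colon\SH(k)^\omega\longrightarrow\Loc(G,\Lambda),$$
compatible with change of $\Lambda$. It takes a smooth variety to its \'etale homology with coefficients in $\Lambda$. In particular, the stalk of $\rho_R(\Gm)$ is $\Sigma R$, its bottom homotopy sheaf is $\mu_{p^m}$, and $[a]$ induces $\kappa_a\in H^1(G,\mu_{p^m})$. We abbreviate $\rho_R$ to $\rho$.

\begin{construction}[Cap Products]\label{cons:cap}
Let $H$ be a discrete group and $\mathcal D$ a small stable $\infty$-category. The evaluation functors $\Fun(BH,\mathcal D)\to\mathcal D$ form a family over $BH$, and so induce
$$\cap\colon K_n(\Fun(BH,\mathcal D))\times\tilde\pi_r^s(BH)\longrightarrow K_{n+r}(\mathcal D).$$
This pairing is natural in $H$ and $\mathcal D$. For the profinite group $G$, put $\Pi_r(G):=\lim_N\tilde\pi^s_r(B(G/N))$. Since $K$-theory commutes with filtered colimits, we obtain
$$K_n(\Loc(G,\Lambda))\times\Pi_r(G)\to K_{n+r}(\Lambda),\qquad\text{and likewise}\qquad \pi_n\Lambda^{hG}\times\Pi_r(G)\to\pi_{n+r}\Lambda .$$
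Here the evaluation functors are symmetric monoidal, so naturality of the trace gives
\begin{equation}\label{eq:natural}
\rho(\tr\,x)\cap z=\tr\big(\rho(x)\cap z\big)\qquad\text{for } x\in K_n(\SH(k)^\omega),\ z\in\Pi_r(G).
\end{equation}
\end{construction}

In low degrees, $\Pi_1(G)=G^{\mathrm{ab}}$; we write $[\sigma]$ for the class of $\sigma\in G$. Put $H_2(G):=\lim_NH_2(G/N,\Z)$, the Pontryagin dual of $H^2(G,\Q/\Z)$. The Atiyah--Hirzebruch spectral sequence gives an exact sequence
\begin{equation}\label{eq:Pi2}
\Pi_1(G)\xrightarrow{\ \eta\ }\Pi_2(G)\longrightarrow H_2(G)\longrightarrow0 .
\end{equation}
The analogous sequence for a discrete group is also exact.

\begin{lemma}\label{lem:top}
Let $\iota\colon H^j(G,\pi_dR)\to\pi_{d-j}R^{hG}$ be induced by $\Sigma^d\pi_dR\to R$, where $j\geq1$.
\begin{enumerate}[label=(\roman*)]
\item The class $\iota(c)$ has zero stalk, and $\iota(c)\cap z=0$ for $z\in\Pi_r(G)$ with $r<j$. For $r=j$, the cap product is, up to a fixed sign, the value of $c$ on the Hurewicz image of $z$.
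\item $\iota$ is injective for $j=2$.
\item Any $\alpha\in\pi_{d,j}(\one_k)$ induces a $G$-map $\alpha_*\colon\mu_{p^m}^{\otimes j}\to\pi_dR$ on stalks, and up to a fixed sign
$$\rho(\alpha[a_1]\cdots[a_j])=\iota\big(\alpha_*(\kappa_{a_1}\cup\dots\cup\kappa_{a_j})\big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compute the cap product in the Eilenberg--MacLane spectrum $\Sigma^d\pi_dR$. For (ii), the kernel is the image of the boundary map from $\pi_{d-1}(\tau_{<d}R)^{hG}=\pi_{d-1}R$. All of these classes are constant, and so lift to $R^{hG}$. For (iii), the map $\rho(\alpha)\colon\Sigma^{d-j}\rho(\Gm)^{\otimes j}\to R$ has $d$-connective source and $d$-truncated target. It therefore factors through $\Sigma^d\alpha_*\colon\Sigma^d\mu_{p^m}^{\otimes j}\to\Sigma^d\pi_dR$.
\end{proof}

\section{A Vanishing Result on Cap Products}\label{sec:vanishing}

Fix a prime $p$, with $d$, $R$ and $A$ as in Construction~\ref{cons:R}. This section proves the following theorem, which supplies the obstruction in both Theorem~\ref{thm:A} and Theorem~\ref{thm:C}.

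\begin{theorem}\label{thm:vanishing}
Let $n+r=d$, where either $r=1$ or $(n,r)=(1,2)$. Then, for all $x\in K_n(\SH(k)^\omega)$ and $z\in\Pi_r(G)$,
$$\rho(\tr\,x)\cap z=0\qquad\text{in } Q_p .$$
\end{theorem}

\subsection{Reduction to Representations}
For a profinite group $\Gamma$, let $\Lat(\Gamma)$ be the exact category of continuous representations on finite free $\Z_p$-modules.

\begin{lemma}\label{lem:lattice}
Let $x\in K_n(\SH(k)^\omega)$. There is a topologically finitely generated quotient $\Gamma$ of $G$ and a class $x_\Gamma\in K_n(\Lat(\Gamma))$ whose reduction modulo $p^m$, inflated to $G$, is $\rho_A(x)$.
\end{lemma}
\begin{proof}
The functor $\rho_A$ factors through the constructible derived category $\mathcal D:=\lim_j\Loc(G,\Z/p^j)$. This has a bounded $t$-structure, whose heart consists of the finitely generated $\Z_p$-modules with continuous $G$-action \cite{BS,HRS}. By the Theorem of the Heart \cite{Bar}, $\mathcal D$ has the same $K$-theory as its heart.

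Every object $M$ of the heart is a quotient of a lattice. Indeed, choose $j$ with $p^jM$ torsion-free, and a permutation lattice $P$ mapping onto the finite module $M/p^jM$. Then $P\times_{M/p^jM}M$ is a lattice mapping onto $M$. Submodules of lattices are lattices, so the Resolution Theorem gives $K(\Lat(G))\simeq K(\mathcal D)$.

Finally, $\Lat(G)$ is the filtered union of the categories $\Lat(\Gamma)$, as $\Gamma$ runs over the quotients of $G$ that embed in some $GL_l(\Z_p)$. These are compact $p$-adic Lie groups, and hence topologically finitely generated.
\end{proof}

For a discrete group $H$ and a field $L$, let $\Rep_L(H)$ be the category of finite-dimensional representations. We write $\Tr_L\colon K_*(L)\to K_*(\Q_p)$ for the transfer of a finite extension $L/\Q_p$.

\begin{lemma}\label{lem:products}
Let $x\in K_n(\Rep_{\Q_p}(H))$ and $z\in\tilde\pi_r^s(BH)$, with $n=1$ or $r=1$. Then $x\cap z$ is a sum of classes $\Tr_L(\{\lambda\}\cdot v)$, where $L/\Q_p$ is finite, $\lambda\in L^\times$ and $v\in K_{n+r-1}(L)$.
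\end{lemma}
\begin{proof}
By d\'evissage, $K_n(\Rep_{\Q_p}(H))$ is the direct sum of the groups $K_n(\End_H V)$, over the irreducible representations $V$.

Suppose $n=1$. Then $x$ is a sum of classes $[V,\lambda]$, where $\lambda$ is a unit of the division algebra $\End_HV$. Put $L:=\Q_p[\lambda]$. This is a field, and $V$ is an $L$-linear representation. The class $[V,\lambda]$ is the image of $\{\lambda\}\cdot[V]\in K_1(\Rep_L(H))$ under restriction of scalars. The cap product for $\Rep_L(H)$ is $K_*(L)$-linear, so
\begin{equation}\label{eq:product}
[V,\lambda]\cap z=\Tr_L\big(\{\lambda\}\cdot([V]\cap z)\big).
\end{equation}

Suppose $r=1$. Then $z=[\sigma]$ for some $\sigma\in H$, so by naturality we may take $H=\Z$ with generator $\sigma$. The irreducible representations are now fields $L$, on which $\sigma$ acts as some $\lambda\in L^\times$. A class $v\in K_n(L)$ contributes $\pm\Tr_L(\{\lambda\}\cdot v)$.
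\end{proof}

\subsection{The Main Result}
We use three technical lemmas, whose proofs are in the appendices.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Put $u:=\rho(x)\cap z\in K_d(R)$. By Equation~\eqref{eq:natural}, we must show that $\tr(u)$ vanishes in $Q_p$. Let $\bar u=\rho_A(x)\cap z$ be the image of $u$ in $K_d(A)$.

\subsubsection*{Step 1: Lifting to $\Z_p$}
Choose $\Gamma$ and $x_\Gamma$ as in Lemma~\ref{lem:lattice}. The reduction of $x_\Gamma$ is inflated from a finite quotient $\Gamma/N$, so $\bar u$ depends only on the image of $z$ in $\tilde\pi^s_r(B(\Gamma/N))$. Let $\Gamma^\delta$ denote $\Gamma$ with the discrete topology. By Lemma~\ref{lem:cycles}, some $z'\in\tilde\pi^s_r(B\Gamma^\delta)$ has the same image as $z$. Hence $\bar u$ is the reduction of
$$w:=x_\Gamma\cap z'\in K_d(\Z_p).$$

\subsubsection*{Step 2: Divisibility}
By Lemma~\ref{lem:products}, the image of $w$ in $K_d(\Q_p)$ is a sum of classes $\Tr_L(\{\lambda\}\cdot v)$ with $v\in K_{d-1}(L)$. By Lemma~\ref{lem:local}, it is divisible by every power of $p$. In the localisation sequence
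$$K_d(\F_p)\to K_d(\Z_p)\to K_d(\Q_p)\to K_{d-1}(\F_p)=0,$$
the first group is finite of order prime to $p$. So $w$ is divisible by every power of $p$ as well. Since $A$ is a finite ring, $K_d(A)$ is a finite group \cite[Chapter IV]{Wei}. It follows that the order $c$ of $\bar u$ is prime to $p$.

\subsubsection*{Step 3: Finish}
The class $cu$ lies in the kernel of $K_d(R)\to K_d(A)$. By Lemma~\ref{lem:linear}(i), $c\cdot\tr(u)$ vanishes in $Q_p$. As $Q_p$ is a $p$-group, so does $\tr(u)$.
\end{proof}

\section{The Image of $K_1(\Var)$}

In this section $p\in\{2,3\}$, so that $d=3$.

\subsection{Three Invariants}
We probe a class $y\in\pi_{1,0}(\one_k)$ with cycles of dimension $0$, $1$ and $2$.

\begin{definition}\label{def:invariants}
Let $e_0(y)\in\pi_1R_2$ be the stalk of $\rho(y)$. For $\sigma\in G$, let $e_1(y)(\sigma):=\rho(y)\cap[\sigma]\in\pi_2R_2$. Using both primes, consider the continuous homomorphism
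$$\Pi_2(G)\longrightarrow Q_2\oplus Q_3=\Z/12\subset\Q/\Z,\qquad z\longmapsto\rho(y)\cap z .$$
It kills multiples of $\eta$, and so factors through $H_2(G)$ by \eqref{eq:Pi2}. We denote the resulting class by
$$o(y)\in H^2(k,\Q/\Z)[12].$$
\end{definition}

Let us evaluate these on the generators of Theorem~\ref{thm:RSO}. The map $\nu_\mot$ is defined over $\Q$ and its complex realisation is $\nu$. By the comparison of \'etale and Betti realisation, the image of $(\nu_\mot)_*\colon\mu_{p^m}^{\otimes2}\to\pi_3R_p$ is generated by $\nu$. The two primes together thus give an isomorphism of Galois modules $\mu_{24}^{\otimes2}\cong\Z/24$. By the Merkurjev--Suslin theorem \cite{MS}, the Galois symbol becomes an isomorphism
$$h\colon K_2^M(k)/24\xrightarrow{\ \cong\ }H^2(k,\Z/24),$$
and likewise modulo $12$. By Lemma~\ref{lem:top}(iii), we may fix the sign of $h$ so that
\begin{equation}\label{eq:nu}
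\rho(\nu_\mot s)=\iota\big(h(s)\,\nu\big)\qquad\text{for } p=2,3 .
\end{equation}

\begin{lemma}\label{lem:e}
The pair $(e_0,e_1)$ defines a surjection
$$\pi_{1,0}(\one_k)\longrightarrow\Z/2\{\eta\}\oplus H^1(k,\Z/2\{\eta^2\})=\Z/2\oplus k^\times/2$$
with kernel $\nu_\mot K_2^M(k)$. For $g\in\GW(k)$, it sends $\eta g$ to the rank modulo $2$ and the determinant of $g$.
\end{lemma}
\begin{proof}
By \eqref{eq:nu} and Lemma~\ref{lem:top}(i), both invariants vanish on $\nu_\mot K_2^M(k)$. The formula for $\eta g$ is additive in $g$, so it suffices to check it on the generators of Lemma~\ref{lem:degree0}. The case $g=1$ is clear. The form $\chi_0(P_a)$ has rank $2$ and determinant $a$. By \eqref{eq:natural}, $\rho(\chi_0(P_a))\cap[\sigma]$ is the trace of the permutation by which $\sigma$ acts on the two points of $P_a$. This is $\kappa_a(\sigma)\eta$, as required.

Let $I\subset\GW(k)$ be the ideal of forms of rank $0$. The determinant identifies $I/I^2$ with $k^\times/2$. So the map is onto, and $\eta g$ lies in its kernel only if $g\in2\Z+I^2$. In that case $\eta g\in\nu_\mot K_2^M(k)$ by Theorem~\ref{thm:RSO}.
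\end{proof}

\begin{lemma}\label{lem:o}
We have $o(\eta g)=0$ for all $g\in\GW(k)$. Up to a fixed sign, $o(\nu_\mot s)$ is the image of $h(s)$ under
$$H^2(k,\Z/24)\longrightarrow H^2(k,\Z/12)\longrightarrow H^2(k,\Q/\Z).$$
\end{lemma}
\begin{proof}
The class $\rho(\eta g)\cap z$ is a multiple of $\eta$. The second claim follows from \eqref{eq:nu} and Lemma~\ref{lem:top}(i).
\end{proof}

\subsection{Cyclic Extensions}
Let $C=\frac1l\Z/\Z$, regarded as a subgroup of the circle $\T=\mathbb R/\Z$, and let $\psi\colon G\to C$ be a character. Let $P_\psi$ be the finite \'etale scheme with set of geometric points $C$, on which $G$ acts through $\psi$. Let $f_\psi$ be its automorphism given by adding $\frac1l$. Write $\beta\psi\in H^2(k,\Z)$ for the Bockstein of $\psi$.

\begin{proposition}\label{prop:cyclic}
Up to a fixed sign on the last term,
$$\chi_1[P_\psi,f_\psi]=\eta\,\big(1+\chi_0(P_\psi)\big)\pm\nu_\mot\, h^{-1}(\beta\psi \bmod 24).$$
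\end{proposition}
\begin{proof}
We first compute in the stable cohomotopy of $BC$.

\subsubsection*{Step 1: The mapping torus}
Let $\Z\times C$ act on the set $C$ by translations, with $1\in\Z$ adding $\frac1l$. This defines a finite covering $E\to S^1\times BC$. Its fibrewise dimension is its transfer class $c\in\pi^0_s(S^1\times BC)$. The stable splitting $\Sigma^\infty S^1_+\simeq\Sph\vee\Sigma\Sph$ decomposes $c$ into $c_0\in\pi_s^0(BC)$ and $c_1\in\pi_s^{-1}(BC)$. By naturality of the trace, $\psi^*c_0$ and $\psi^*c_1$ map to $\rho(\chi_0(P_\psi))$ and $\rho(\chi_1[P_\psi,f_\psi])$ respectively.

The mapping torus of $f_\psi$ on $C$ is $\T$, compatibly with the action of $C$. Hence $E\to BC$ is the circle bundle classified by $BC\to B\T$. Give $S^1$ its invariant framing, which pulls back to the invariant framing on the fibres of $E\to BC$. By transitivity of transfers, the integral of $c$ over $S^1$ is, up to sign, the restriction to $BC$ of the circle transfer $t\in\pi_s^{-1}(B\T)$. On the other hand, the Pontryagin--Thom map $\Sigma\Sph\to\Sph\vee\Sigma\Sph$ of this framing is $(\eta,1)$. Therefore
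\begin{equation}\label{eq:transfer}
\eta c_0+c_1=\pm t|_{BC}.
\end{equation}

\subsubsection*{Step 2: The circle transfer}
The restriction of $t$ to a point is the invariantly framed circle $\eta$. The integral of $t$ over $S^2=\C P^1$ is the total space $S^3$ of the Hopf bundle with its Lie framing, which represents $\pm\nu$. Both facts are classical; see \cite{Muk}. Since $R$ is $3$-truncated, the reduced group $\tilde R^{-1}(\C P^\infty)$ is $H^2(\C P^\infty,\pi_3R)$. So the image of $t-\eta$ is $\pm\nu$ times the first Chern class, and that Chern class pulls back to $\beta\psi$. Put
$$y:=\chi_1[P_\psi,f_\psi]-\eta\,(1+\chi_0(P_\psi)).$$
Since $2\eta=0$, Equation~\eqref{eq:transfer} now reads $\rho(y)=\pm\iota(\beta\psi\cdot\nu)$, for both primes.

\subsubsection*{Step 3: Finish}
By Lemma~\ref{lem:top}(i), $e_0(y)$ and $e_1(y)$ vanish. So $y=\nu_\mot s$ for some $s$, by Lemma~\ref{lem:e}. By \eqref{eq:nu} and Lemma~\ref{lem:top}(ii), the classes $h(s)$ and $\pm\beta\psi$ have the same image in $H^2(k,\pi_3R_2\oplus\pi_3R_3)$. As $\Z/24\{\nu\}$ is a direct summand of these coefficients, $h(s)=\pm\beta\psi$ modulo $24$.
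\end{proof}

\begin{example}
Let $f$ generate the Galois group of a cyclic cubic field $F/\Q$, with character $\psi$. The class $\chi_1[\Spec\,F,f]$ is killed by $3$. By Proposition~\ref{prop:cyclic}, it vanishes if and only if $\psi$ is divisible by $3$, that is, if and only if $F$ lies in a cyclic field of degree $9$. So it is zero for $\Q(\cos\frac{2\pi}9)$ and nonzero for $\Q(\cos\frac{2\pi}7)$. The Milnor $K$-theory term thus records the obstruction to a Galois embedding problem.
\end{example}

\subsection{The Exact Sequence}

\begin{theorem}\label{thm:exact}
The map $o\colon\pi_{1,0}(\one_k)\to H^2(k,\Q/\Z)[12]$ is onto, and the following subgroups of $\pi_{1,0}(\one_k)$ coincide:
\begin{enumerate}[label=(\alph*)]
\item the Artin classes;
\item the image of $K_1(\Var_k)$;
\item the image of $K_1(\SH(k)^\omega)$;
\item the kernel of $o$.
\end{enumerate}
\end{theorem}
\begin{proof}
The inclusions (a) $\subseteq$ (b) $\subseteq$ (c) hold by definition. The inclusion (c) $\subseteq$ (d) is Theorem~\ref{thm:vanishing}, with $(n,r)=(1,2)$ and $p=2,3$.

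Multiplication by $12$ on $\Q/\Z$ gives an exact sequence
\begin{equation}\label{eq:bockstein}
H^1(k,\Q/\Z)\xrightarrow{\ \beta \bmod 12\ }H^2(k,\Z/12)\longrightarrow H^2(k,\Q/\Z)[12]\longrightarrow0 .
\end{equation}
The Galois symbol $K^M_2(k)/12\to H^2(k,\Z/12)$ is onto, so Lemma~\ref{lem:o} shows that $o$ is onto.

It remains to prove (d) $\subseteq$ (a). Let $y=\eta g+\nu_\mot s$ satisfy $o(y)=0$. By Lemma~\ref{lem:o} and \eqref{eq:bockstein}, there is a character $\psi$ with $h(s)\equiv\beta\psi$ modulo $12$. The Galois symbol modulo $12$ is injective, so $s=h^{-1}(\beta\psi)+12s'$ for some $s'$. By Theorem~\ref{thm:RSO}, $12\nu_\mot s'$ lies in $\eta\,\GW(k)$. Proposition~\ref{prop:cyclic} now gives
$$y\in\pm\chi_1[P_\psi,f_\psi]+\eta\,\GW(k).$$
By Lemma~\ref{lem:degree0}, $y$ is Artin.
\end{proof}

\begin{corollary}\label{cor:fields}\hfill
\begin{enumerate}[label=(\roman*)]
\item If $k$ is a number field or a local field, then $\chi_1$ is onto.
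\item If $k$ is finitely generated and transcendental over $\Q$, then the cokernel of $\chi_1$ is infinite.
\item If $k$ contains all roots of unity, then the cokernel of $\chi_1$ is isomorphic to $\mathrm{Br}(k)[12]$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $H^2(k,\Q/\Z)=0$ by Tate's theorem \cite[\S 6]{Ser}. In case (iii), $\Q/\Z$ is isomorphic to the Galois module of roots of unity.

For (ii), choose a discrete valuation on $k$ whose residue field $F$ is finitely generated of characteristic $0$. Let $t$ be a uniformiser and $u$ a unit. The residue map $H^2(k,\Q/\Z)\to H^1(F,\Q/\Z(-1))$ takes the image of $\kappa_t\cup\kappa_u\in H^2(k,\Z/2)$ to the image of $\bar u\in F^\times/2=H^1(F,\Z/2)$. The kernel of $H^1(F,\Z/2)\to H^1(F,\Q/\Z(-1))$ is $H^0(F,\Q/\Z(-1))/2$, which has order at most $2$. As $F^\times/2$ is infinite, so is $H^2(k,\Q/\Z)[2]$.
\end{proof}

\subsection{Hilbert Symbols}

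\begin{theorem}\label{thm:hilbert}
The formulas of Theorem~\ref{thm:B} hold.
\end{theorem}
\begin{proof}
Take $p=2$ and $x=[\Sigma^\infty X_+,f]$, and choose $x_\Gamma$ as in Lemma~\ref{lem:lattice}. By additivity, the image of $x_\Gamma$ in $K_1(\Rep_{\Q_2}(G^\delta))$ is a signed sum of the classes $[V,f]$, over the composition factors $V$ of \'etale homology. Both formulas take values in $\{\pm1\}$, so the signs, and the passage between homology and cohomology, will not matter.

\subsubsection*{Step 1: The sign}
The stalk of $\rho(x)$ in $K_1(R)=A^\times$ is the alternating product of the determinants of $f$ on the homology groups. Each determinant is $\pm1$, by comparison with integral singular homology. Since $-1\in K_1(R)$ is the class $\eta\cdot1$, its trace is $\eta$. This computes $e_0$.

\subsubsection*{Step 2: The character}
The group $K_2(A)$ has order $2$, and is generated by $\{-1,-1\}=\eta^2$ \cite{DS}. By Lemma~\ref{lem:linear}(ii), a class in $K_2(R)$ therefore has trace $\eta^2$ if its image in $K_2(A)$ is nonzero, and trace $0$ otherwise.

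By localisation, $K_2(\Z_2)=K_2(\Q_2)$. As $K_2(\Q_2)/2$ has order $2$, the surjection $K_2(\Z_2)\to K_2(A)$ is the Hilbert symbol. So $e_1(\chi_1[X,f])(\sigma)$ is the Hilbert symbol of $x_\Gamma\cap[\sigma]$. Equation~\eqref{eq:product} applies whenever $\lambda$ generates a field, and gives
$$x_\Gamma\cap[\sigma]=\sum_V\pm\Tr_{L_V}\big\{f|_V,\ {\det}_{L_V}(\sigma|_V)\big\}\qquad\text{in } K_2(\Q_2).$$
Finally, the transfer preserves quadratic Hilbert symbols, because corestriction preserves the invariant of a Brauer class over a local field.
\end{proof}

\begin{remark}
Step 2 applies to any class in $K_1(\Var_k)$, once its $2$-adic realisation is written as a sum of classes $[V,\lambda]$. In particular, it covers stratified birational equivalences.
\end{remark}

\begin{example}
Let $f=-1$ on an elliptic curve. Only $H^1$ contributes, and $G$ acts on its determinant by the inverse of the cyclotomic character. So $e_0$ is trivial and $e_1$ is the character of $k(\sqrt{-1})$. Hence this automorphism is nonzero in $K_1(\Var_k)$ whenever $-1$ is not a square in $k$.
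\end{example}

\section{The Higher $K$-Groups}

We now apply Theorem~\ref{thm:vanishing} with $r=1$ and $p$ arbitrary. First we need classes on which to test it.

\begin{lemma}\label{lem:alpha}
For each prime $p$ there is a number field $F\supset\mu_p$ and a class $\alpha\in\pi_{d,1}(\one_F)$ such that $\alpha_*\colon\mu_{p^m}\to Q_p$ is onto.
\end{lemma}
\begin{proof}
Complex realisation maps $\pi_{d,1}$ of the $p$-complete sphere over $\C$ isomorphically onto the $p$-part of $\pi_d^s$. This is due to Gheorghe--Isaksen \cite{GI} for $p=2$, and to Stahn \cite{Sta} for odd $p$. Since $p$ is invertible on the cofibre of $\one_\C\to(\one_\C)^\wedge_p$, a generator lifts to $\pi_{d,1}(\one_\C)$. The lift spreads out over a smooth connected $\bar\Q$-variety. Its \'etale realisation is a map of locally constant sheaves, so the restriction to a closed point has the required property. This restriction descends to a number field. (See \cite{GaW} for a more general statement.)
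\end{proof}

Suppose now that $k$ contains $F$. For $a\in k^\times$, Lemma~\ref{lem:top} shows that the class $y_a:=\alpha[a]\in\pi_{d-1,0}(\one_k)$ satisfies
\begin{equation}\label{eq:test}
\rho(y_a)=\pm\iota(\alpha_*\kappa_a),\qquad\text{and hence}\qquad \rho(y_a)\cap[\sigma]=\pm\alpha_*\Big(\sigma\big(a^{1/p^m}\big)\big/a^{1/p^m}\Big).
\end{equation}

\begin{theorem}\label{thm:split}
The three conditions of Theorem~\ref{thm:C} are equivalent.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Condition (i) passes to finite extensions, so it suffices to treat $k$. By Summary Theorem~\ref{sum}(iv), $\End(\one_k)$ is the genuine fixed point spectrum $\Sph^G$. On the groupoid of finite \'etale schemes, $\chi$ becomes the map $\dim$ from finite $G$-sets to $\Omega^\infty\Sph^G$. This map is a group completion, by the equivariant Barratt--Priddy--Quillen theorem \cite{GM}. So the composite $K\Et_k\to K\Var_k\to\End(\one_k)$ is a map of connective spectra inducing a homology isomorphism on infinite loop spaces. It is therefore an equivalence, and its inverse provides a section.

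(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Suppose (i) fails. By the Artin--Schreier theorem, $G$ is infinite and has no torsion of odd order. If an odd prime divides the order of $G$, call it $p$; otherwise put $p=2$. In both cases the Sylow $p$-subgroups are infinite, so $p$ divides the order of every open subgroup.

Choose $F$ and $\alpha$ as in Lemma~\ref{lem:alpha}. Some finite Galois extension of the compositum $kF$ has an automorphism of order $p$; let $k'$ be its fixed field. By Kummer theory, there is an element $a\in k'^\times$ and an element $\sigma$ of the absolute Galois group of $k'$ which moves $a^{1/p}$. Then $\sigma(a^{1/p^m})/a^{1/p^m}$ generates $\mu_{p^m}$. By \eqref{eq:test}, $\rho(y_a)\cap[\sigma]$ generates $Q_p$. By Theorem~\ref{thm:vanishing}, $y_a$ is not in the image of $K_{d-1}(\Var_{k'})$.
\end{proof}

\begin{corollary}\label{cor:number}
If $k$ is a number field and $p$ is an odd prime, then $\chi_{2p-4}$ is not onto. In particular, $\chi_2$ is not onto.
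\end{corollary}
\begin{proof}
Put $k':=kF$, and choose a finite place $v\nmid p$ of $k$ that splits completely in $k'$. Choose $a\in k'^\times$ with valuation $1$ at one place above $v$ and valuation $0$ at the others. Let $y\in\pi_{2p-4,0}(\one_k)$ be the transfer of $y_a$.

The transfer is induced by the dual of $\Sigma^\infty\Spec\,k'_+\to\one_k$, and so commutes with $\rho$. By \eqref{eq:test}, $\rho(y)=\pm\iota(\theta)$, where $\theta\in H^1(k,\Z/p)$ is the corestriction of $\alpha_*\kappa_a$. The localisation of $\theta$ at $v$ is the sum of the localisations of $\alpha_*\kappa_a$ at the places above $v$, exactly one of which is ramified. So $\theta(\sigma)\neq0$ for some $\sigma\in G$, and Theorem~\ref{thm:vanishing} applies.
\end{proof}

\section{Some Test Problems}\label{sec:problems}

\begin{problem}
Is every class in the image of $\chi_n$ Artin?
\end{problem}

\begin{discussion}
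This holds for $n\leq1$ by Lemma~\ref{lem:degree0} and Theorem~\ref{thm:exact}, and for all $n$ if $k$ is algebraically closed or real closed. Our method replaces $K(R)$ by $K(\pi_0R)$, which is justified only up to degree $d$. Going further seems to call for trace methods.
\end{discussion}

\begin{problem}
Given a stratified birational equivalence, construct geometrically an automorphism of an \'etale algebra with the same Euler characteristic.
\end{problem}

\begin{discussion}
Theorem~\ref{thm:exact} shows that one exists, and Theorem~\ref{thm:hilbert} determines its class modulo $K_2^M(k)/24$. However, our proof obtains the character $\psi$ from the vanishing of an obstruction, and gives no recipe for it.
\end{discussion}

\appendix

\section{The Trace in Low Degrees}

The following lemma adapts to the ring $R$ an argument that B\"okstedt--Waldhausen \cite{BW} gave for the sphere. They showed that the composite $BSG\to K(\Sph)\to\Sph$ is multiplication by $\eta$.

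\begin{lemma}\label{lem:linear}\hfill
\begin{enumerate}[label=(\roman*)]
\item The trace takes the kernel of $K_d(R)\to K_d(A)$ into $\eta\,\pi_{d-1}R$.
\item For $p=2$, the trace vanishes on the kernel of $K_2(R)\to K_2(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ is odd, the map $R\to A$ is $d$-connected. So $K(R)\to K(A)$ is $(d+1)$-connected \cite[Proposition 1.1]{Wal}, and the kernel is zero. Assume from now on that $p=2$.

\subsubsection*{Step 0: Setup}
Put $B:=BGL_\infty(R)$. Then $\pi_1B=GL(A)$, which acts by conjugation on the groups of finite matrices $\pi_{i+1}B=M(\pi_iR)$ for $i\geq1$. Let $\tilde B$ be the universal cover, and let $B'$ be the cover with fundamental group $SL(A)$. The plus construction of $B'$ is the universal cover of $B^+$. The Hurewicz theorem and Whitehead's exact sequence give
$$H_2(B')=K_2(R),\qquad H_3(B')=K_3(R)/\eta K_2(R).$$
The same formulas hold for $BSL(A)$ and $K_*(A)$.

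\subsubsection*{Step 1: Generators of the kernels}
Consider the Serre spectral sequence of $\tilde B\to B'\to BSL(A)$. We have $H_1(\tilde B)=0$ and $H_2(\tilde B)=M(\F_2)$. The Steinberg group $St(\Z)$ maps onto $SL(A)$, so the term $E^2_{1,2}=H_1(SL(A),M(\F_2))$ is a quotient of $H_1(St(\Z),M(\F_2))$. The latter is the stable $K$-group $K^s_1(\Z,\F_2)$, which equals the Hochschild homology group $HH_1(\Z,\F_2)=0$; see \cite{Kas,DM}.

Hence, for $i=2,3$, the kernel of $H_i(B')\to H_i(SL(A))$ is the image of $H_i(\tilde B)$. As $\tilde B$ is simply connected, this is the image of $\pi_iB=M(\pi_{i-1}R)$. The map $\pi_iB\to K_i(R)$ factors through the coinvariants, which are generated by $1\times1$ matrices. We conclude:
\begin{itemize}
\item the kernel of $K_2(R)\to K_2(A)$ lies in the image of $\pi_2BGL_1(R)$;
\item the kernel of $K_3(R)\to K_3(A)$ lies in the sum of $\eta K_2(R)$ and the image of $\pi_3BGL_1(R)$.
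\end{itemize}

\subsubsection*{Step 2: The trace on invertible modules}
A connective spectrum $E$ can be regarded as a symmetric monoidal $\infty$-groupoid with all objects invertible. Taking dimensions gives a natural map $\Omega^\infty E\to\Omega^{\infty+1}E$. By the Yoneda lemma, this is multiplication by an element of $\pi_1^s$. That element is $\eta$, since $\dim(\Sigma\Sph)=-1$.

Apply this to the Picard spectrum of $R$. We find that the composite $\pi_iBGL_1(R)\to K_i(R)\xrightarrow{\tr}\pi_iR$ is the map
$$\eta\colon\pi_{i-1}gl_1(R)\longrightarrow\pi_i\,gl_1(R).$$

\subsubsection*{Step 3: Finish}
For $i=3$, this map is composition with the Hopf map $S^3\to S^2$. It depends only on the identity component of the space $GL_1(R)$, which is a translate of the zero component of $\Omega^\infty R$. So its image is $\eta\,\pi_2R$. The trace also takes $\eta K_2(R)$ into $\eta\,\pi_2R$, which proves (i).

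For $i=2$, the group $\pi_1gl_1(R)=\Z/2$ is the image of $\pi_1O$ under the infinite loop map $O\to GL_1(\Sph)\to GL_1(R)$. Since $\pi_2O=0$, it is killed by $\eta$. This proves (ii).
\end{proof}

\section{Two Technical Lemmas}

\begin{lemma}\label{lem:cycles}
Let $\Gamma$ be a topologically finitely generated profinite group. Then $\tilde\pi^s_r(B\Gamma^\delta)\to\Pi_r(\Gamma)$ has dense image for $r=1,2$.
\end{lemma}
\begin{proof}
The case $r=1$ is clear. For $r=2$, by \eqref{eq:Pi2} and its discrete analogue, it suffices to show that $H_2(\Gamma^\delta)$ has dense image in $H_2(\Gamma)$. Dually, we must show that $H^2(\Gamma,\Q/\Z)\to H^2(\Gamma^\delta,\Q/\Z)$ is injective.

Represent a class in the kernel by a central extension $1\to C\to\tilde\Gamma\to\Gamma\to1$ of profinite groups, with $C\subset\Q/\Z$ finite. By assumption, the inclusion of $C$ extends to an abstract homomorphism $\tilde\Gamma\to\Q/\Z$. So $C$ meets the abstract commutator subgroup of $\tilde\Gamma$ trivially. In a topologically finitely generated profinite group this subgroup is closed, by Nikolov--Segal \cite{NS}. Hence $C$ embeds in the profinite abelianisation of $\tilde\Gamma$, and its inclusion in $\Q/\Z$ extends to a continuous character. The class is therefore zero.
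\end{proof}

\begin{lemma}\label{lem:local}
Let $L/\Q_p$ be a finite extension, $\lambda\in L^\times$ and $v\in K_{d-1}(L)$. Then $\{\lambda\}\cdot v$ is divisible by every power of $p$ in $K_d(L)$.
\end{lemma}
\begin{proof}
If $d=3$, the product comes from $K_3^M(L)$, and $K_3^M(L)/p^j\cong H^3(L,\mu_{p^j}^{\otimes3})=0$.

Otherwise $p$ is odd; write $d-1=2i$. In positive degrees, $K_*(L;\Z/p^j)$ agrees with \'etale $K$-theory \cite{HM}. The latter is computed by a multiplicative descent spectral sequence \cite{DF}, with terms $H^s(L,\mu_{p^j}^{\otimes t})$ in degree $2t-s$. As $j$ varies, the components of $v$ in filtration $s=0$ define an element of $H^0(L,\Z_p(i))$, and this group is zero because $i\geq1$. So $v$ has filtration at least $2$, while $\{\lambda\}$ has filtration at least $1$. Since $L$ has cohomological dimension $2$, their product vanishes in $K_d(L;\Z/p^j)$, which contains $K_d(L)/p^j$.
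\end{proof}

\end{document}
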